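\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Elliptic Racah polynomials in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We restrict a complete family of commuting integrals of the elliptic van Diejen model to the partitions inside an $n\times M$ rectangle, and diagonalize it by elliptic Racah polynomials in $n$ variables. For all couplings in the positivity domain, the joint spectrum is simple and is cut out by $n$ polynomials attached to hooks. The Jacobian of these polynomials gives the quadratic norms. The case $n=1$ is van Diejen and G\"orbe's solution of the finite discrete Heun equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

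The $q$-Racah polynomials \cite{AW} are the eigenvectors of the Askey--Wilson difference operator on a finite lattice. Their counterparts in $n$ variables were obtained by van Diejen and Stokman \cite{DS} by truncating the Koornwinder polynomials \cite{K}. The lattice is then indexed by the partitions inside a rectangle, and the single operator is replaced by $n$ commuting ones \cite{D95}.

The elliptic version of the underlying $n$-particle Hamiltonian is due to van Diejen \cite{D94}. Its integrability was proved by Komori and Hikami \cite{KH97,KH98}; see also \cite{C,R}. For one particle, the eigenvalue equation is the difference Heun equation. Van Diejen and G\"orbe \cite{DG1} restricted it to $M+1$ points and solved it in terms of elliptic Racah polynomials $p_0,\ldots,p_{M+1}$. Their main theorem has four parts. The eigenvalues are the roots of $p_{M+1}$, which are real and simple; the eigenvectors are given by $p_0,\ldots,p_M$; reversing the lattice permutes the couplings and produces an alternating sign; and the normalized eigenvectors are orthogonal with quadratic norms $|p'_{M+1}|$.

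The closest result for $n$ particles that we know of is in \cite{DG2}, where the same authors truncate the Hamiltonian alone. They prove that it is self-adjoint and that, for generic couplings, its eigenvalues are distinct as analytic functions of the elliptic nome. They obtain polynomial expressions and norm formulas in two cases: for $M=1$, and for the value $g=1$ of the pair coupling, at which the model reduces to the one-particle problem. For the Ruijsenaars operators of type $A$, all of which are given by product formulas, they construct joint eigenfunctions as polynomials on a simple spectrum in \cite{DG3}, without evaluating the norms.

In this paper we extend all four parts of the main theorem of \cite{DG1} to arbitrary $n$ and $M$, on the whole coupling domain of \cite{DG2} (Theorem \ref{main:thm}). No genericity is assumed. The polynomial $p_{M+1}$ is replaced by the $n$ polynomials attached to the hooks $(M+1,1^{r-1})$, and its derivative is replaced by their Jacobian. As in the case of one particle, the eigenvalues are characterized by algebraic equations rather than given in closed form.

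Integrability itself is not new, but we need the higher integrals in a form that can be truncated, with control of their poles jointly in the variables and the couplings. We therefore construct them from the start. Their factorized shape is van Diejen's \cite{D94,D95}. The use of residue conditions goes back to \cite{GKV,RR,R}, and the link between self-adjointness and commutativity is taken from Rains \cite{R}. The recurrence for the polynomials follows the pattern of \cite{DG3}. Our computation of the norms is modelled on the residue formulas for fusion rings and for the quantum cohomology of Grassmannians \cite{G,ST}.

The paper is laid out as follows. Section \ref{sec2} constructs the commuting operators and restricts them to the finite lattice. Section \ref{sec3} introduces the polynomials, determines the joint spectrum and the norms, and collects the results in the main theorem. Section \ref{sec4} treats the degenerations $n=1$ and $g=1$. The second of these labels the spectrum by partitions for all couplings and determines the sign of the Jacobian.

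\section{Finite discrete eigenvalue problem}\label{sec2}

\subsection{Difference operators}
Fix a nome $0<p<1$, write $p=e^{\mathrm{i}\pi\tau}$ with $\tau\in\mathrm{i}\mathbb{R}_{>0}$, and let $\alpha>0$, $\omega=\pi/\alpha$ and $\Omega=2\omega(\mathbb{Z}+\tau\mathbb{Z})$. As in \cite{DG1}, we rescale the Jacobi theta functions:
\[
[z]=[z]_1=\frac{\theta_1(\frac{\alpha}{2}z)}{\frac{\alpha}{2}\theta_1'(0)},\qquad
[z]_r=\frac{\theta_r(\frac{\alpha}{2}z)}{\theta_r(0)}\quad(r=2,3,4).
\]
The function $[z]_1$ is odd, the other three are even, and $[2z]=2\prod_r[z]_r$. The zeros of $[z]_r$ are simple and form the set $\omega_r+\Omega$, where $(\omega_1,\ldots,\omega_4)=(0,\omega,\omega+\omega\tau,\omega\tau)$. For $\varpi=2\omega(a+b\tau)\in\Omega$ put $\ell(\varpi)=-\mathrm{i}\alpha b$. Then
\begin{equation}\label{quasi}
[z+\varpi]_r=\pm e^{\ell(\varpi)(z+\varpi/2)}[z]_r,\qquad
[z+\omega_r]_s=\mathrm{const}\cdot e^{\ell(2\omega_r)z/2}[z]_{\pi_r(s)},
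\end{equation}
with $\pi_1=\mathrm{id}$, $\pi_2=(12)(34)$, $\pi_3=(13)(24)$ and $\pi_4=(14)(23)$.

The operators depend on a step size $\eta$ and on nine couplings $g,u_1,\ldots,u_4,v_1,\ldots,v_4$, through
\[
A(z)=\prod_{1\le r\le4}\frac{[z+u_r]_r}{[z]_r}\frac{[z+\frac\eta2+v_r]_r}{[z+\frac\eta2]_r},
\qquad G(z)=\frac{[z+g]}{[z]}.
\]
A tilde indicates that $\pi_2$ has been applied to the indices of the $u_r$ and $v_r$. Thus $\tilde A(z)=A(z\pm\omega)$.

Until Section \ref{red:sec}, the ten parameters are treated as complex variables ranging over $\mathcal{P}=\mathbb{C}^{10}$. A function of $x=(x_1,\ldots,x_k)$ is thus a meromorphic function on $\mathbb{C}^k\times\mathcal{P}$. We call it \emph{elliptic} if it is $\Omega$-periodic in each $x_j$, and \emph{regular along} an irreducible hypersurface if that hypersurface is not a component of its polar divisor.

Let $\varepsilon_1,\ldots,\varepsilon_k$ be the standard basis and let $1^d=\varepsilon_1+\cdots+\varepsilon_d$. Let $W$ be the group of signed permutations, $R^+=\{\varepsilon_j\}\cup\{\varepsilon_i\pm\varepsilon_j\mid i<j\}$ and $R=R^+\cup(-R^+)$. For $\gamma\in R$ put $\gamma^\vee=2\gamma/\langle\gamma,\gamma\rangle$. The \emph{mirrors} are the hypersurfaces
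\[
Z_{\gamma,l,\varpi}=\{\langle\gamma^\vee,x\rangle+l\eta=\varpi\}\subset\mathbb{C}^k\times\mathcal{P}
\qquad(\gamma\in R,\ l\in\mathbb{Z},\ \varpi\in\Omega).
\]
Since $\eta$ is a variable, the only coincidences among them are $Z_{\gamma,l,\varpi}=Z_{-\gamma,-l,-\varpi}$. The reflection $\mathsf{s}_{\gamma,\varpi}(x)=x-(\langle\gamma^\vee,x\rangle-\varpi)\gamma$ fixes $Z_{\gamma,0,\varpi}$ pointwise and changes the sign of its equation. Hence we have the \emph{parity rule}: an $\mathsf{s}_{\gamma,\varpi}$-invariant function cannot have a pole of order one along $Z_{\gamma,0,\varpi}$. It applies in particular to $W$-invariant elliptic functions.

Put $\phi_\gamma=A$ if $\gamma=\pm\varepsilon_j$ and $\phi_\gamma=G$ otherwise. For $\mu,\nu\in\mathbb{Z}^k$ define
\begin{equation}\label{V}
V_\nu(x)=\prod_{\gamma\in R}\ \prod_{0\le l<\langle\gamma,\nu\rangle}\phi_\gamma(\langle\gamma,x\rangle+l\eta),
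\qquad
\Gamma_{\mu,\nu}(x)=\frac{V_\mu(x)V_\nu(x+\eta\mu)}{V_{\mu+\nu}(x)},
\end{equation}
and let $\sigma_k=2(k-1)g+\sum_r(u_r+v_r)$.

\begin{lemma}[Leading Coefficients]\label{V:lem}
\emph{(i)} One has $V_{w\nu}(wx)=V_\nu(x)$ for $w\in W$, and $V_\nu(x+\varpi\varepsilon_j)=e^{\ell(\varpi)\sigma_k\nu_j}V_\nu(x)$ for $\varpi\in\Omega$.

\emph{(ii)} The poles of $V_\nu$ are simple and lie exactly along the mirrors $Z_{\gamma,l,\varpi}$ with $0\le l<\langle\gamma^\vee,\nu\rangle$. No mirror is a component of its zero divisor.

\emph{(iii)} The function $\Gamma_{\mu,\nu}$ is elliptic, has poles only along mirrors, and satisfies
\begin{equation}\label{rev}
\Gamma_{\mu,\nu}(x)=\Gamma_{-\nu,-\mu}\bigl(x+\eta(\mu+\nu)\bigr)=\Gamma_{\nu,\mu}\bigl(-x-\eta(\mu+\nu)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The $W$-covariance is clear. Under $z\mapsto z+\varpi$, the functions $A$ and $G$ are multiplied by $e^{\ell(\varpi)\sigma_1}$ and $e^{\ell(\varpi)g}$. The sum of $\langle\gamma,\nu\rangle\langle\gamma,\varepsilon_j\rangle$ over the long positive roots is $2(k-1)\nu_j$, which gives (i).

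By the duplication formula, the denominator of $A(z)$ is $\frac14[2z][2z+\eta]$. This locates the poles in (ii). The zeros of the numerators depend on the couplings, so they are not mirrors.

For (iii), fix $\gamma\in R^+$. Give a step from $y$ to $y+\eta$ the weight $\phi_\gamma(y)$, and the opposite step the weight $\phi_\gamma(-y-\eta)$. The factors of $V_\nu(x)$ that belong to $\pm\gamma$ form the weight of the monotone walk from $\langle\gamma,x\rangle$ to $\langle\gamma,x+\eta\nu\rangle$. So $\Gamma_{\mu,\nu}$ compares a walk with two legs to the direct walk. It is the product, over $\gamma\in R^+$ and over the edges $\{y,y+\eta\}$ traversed by both legs, of
\begin{equation}\label{edge}
\phi_\gamma(y)\,\phi_\gamma(-y-\eta).
\end{equation}
These factors are elliptic, have poles only along mirrors, and do not change when the walk is reversed. This proves the first equality in \eqref{rev}. The second follows from (i) with $w=-1$.
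\end{proof}

The remaining coefficients are built from functions $U_{k,s}$ of $k\geq0$ variables, indexed by integers $s\le k$. We set $U_{k,0}=1$ and $U_{k,s}=0$ for $s<0$, and impose three conditions.
\begin{itemize}
\item[(a)] $U_{k,s}$ is elliptic and $W$-invariant.
\item[(b)] Its poles are at most simple and lie along the mirrors $Z_{\gamma,1,\varpi}$.
\item[(c)] For $d\in\{1,2\}$ with $d\le k$ and for $\varpi\in\Omega$, the function
\[
U_{k,s}(x)+e^{-\ell(\varpi)\sigma_kd/2}\,V_{1^d}(x)\,U_{k-d,s-d}(x_{d+1},\ldots,x_k)
\]
is regular along $Z_{1^d,1,\varpi}=\{x_1+x_d+\eta=\varpi\}$.
\end{itemize}
For $\nu\in\{0,\pm1\}^k$ with $m$ nonzero entries, we abbreviate
\[
U^s_\nu(x)=U_{k-m,s-m}\bigl((x_j)_{j:\,\nu_j=0}\bigr).
\]

To solve these conditions we make the $V_\nu$ elliptic, at the cost of extra poles that can be moved. For $c\in\mathbb{C}$ with $2c\notin\Omega$, put $c'=\frac12\sigma_k-c$ and
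\[
F(z)=\frac{[z-c][z-c']}{[z+c][z+c']}.
\]
By \eqref{quasi} and the oddness of $[z]$,
\begin{equation}\label{F}
F(z)F(-z)=1,\quad F(z+\varpi)=e^{-\ell(\varpi)\sigma_k}F(z),\quad F(\varpi/2)=e^{-\ell(\varpi)\sigma_k/2}.
\end{equation}
Let $V^c_\nu$ be obtained from $V_\nu$ by replacing $A(z)$ with $A(z)F(z+\frac\eta2)$. These functions are elliptic and $W$-covariant. The new zeros and poles are not mirrors, so $V^c_\nu$ and $V_\nu$ have the same order along every mirror. The replacement leaves the factors \eqref{edge} unchanged, and therefore also $\Gamma_{\mu,\nu}$.

By Lemma \ref{V:lem}(ii) and (b), a product $V^c_\nu U^s_\nu$ has at most a simple pole along any mirror, and has none if $|l|>1$. Along $Z_{\gamma,1,\varpi}$, the products that can be singular come in pairs, indexed by $\nu$ and $\nu+\gamma$ with $\nu$ vanishing on the support of $\gamma$.

\begin{lemma}[Cancellation of Poles]\label{pair:lem}
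Let $\nu\in\{0,\pm1\}^k$ have $k'$ zero entries and vanish on the support of $\gamma\in R$. If \emph{(a)--(c)} hold for the functions of at most $k'$ variables, then $V^c_\nu U^s_\nu+V^c_{\nu+\gamma}U^s_{\nu+\gamma}$ is regular along $Z_{\gamma,1,\varpi}$.
\end{lemma}

\begin{proof}
By $W$-covariance we may take $\gamma=1^d$. Let $x'$ consist of the $k'$ variables $x_j$ with $\nu_j=0$. From \eqref{V},
\[
\frac{V^c_{\nu+1^d}(x)}{V^c_\nu(x)}=V_{1^d}(x')\,\Xi(x),\qquad
\Xi(x)=\prod_{1\le i\le d}\Bigl(F(x_i+\tfrac\eta2)\prod_{j:\,\nu_j\ne0}\frac{G(\nu_jx_j+x_i+\eta)}{G(\nu_jx_j-x_i)}\Bigr).
\]
On the mirror we have $x_i+\eta=\varpi-x_{d+1-i}$ for $1\le i\le d$. By \eqref{F}, the function $\Xi$ restricts there to
\[
e^{-\ell(\varpi)\sigma_kd/2}\,e^{\ell(\varpi)gd(k-k')}=e^{-\ell(\varpi)\sigma_{k'}d/2}.
\]
The pole of $V_{1^d}(x')$ is simple and $V^c_\nu$ is regular along this mirror. The claim is therefore condition (c) in the variables $x'$.
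\end{proof}

\begin{proposition}[Lower Coefficients]\label{U:prp}
There exist functions $U_{k,s}$ satisfying \emph{(a)--(c)} that are real for real arguments and obey $\tilde U_{k,s}(x)=U_{k,s}(x+\omega1^k)$.
\end{proposition}

\begin{proof}
We use induction on $k$. For $1\le s\le k$, the sum
\[
\Phi^c=\sum_{\nu\in\{0,\pm1\}^k\setminus\{0\}}V^c_\nu U^s_\nu
\]
involves only functions $U$ of fewer than $k$ variables. It is elliptic and $W$-invariant. Its poles lie along mirrors with $|l|\le1$ and on the set $S_c$ where $\pm x_j+\frac\eta2+c\in\Omega$ or $\pm x_j+\frac\eta2+c'\in\Omega$ for some $j$.

The parity rule excludes the mirrors with $l=0$. Along $Z_{1^d,1,\varpi}$, Lemma \ref{pair:lem} cancels all singular terms except the one with $\nu=1^d$. By \eqref{F}, this term differs from
\begin{equation}\label{polar}
e^{-\ell(\varpi)\sigma_kd/2}\,V_{1^d}(x)\,U_{k-d,s-d}(x_{d+1},\ldots,x_k)
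\end{equation}
by a function regular along the mirror. Since \eqref{polar} does not depend on $c$, the difference $\Phi^{c_1}-\Phi^{c_2}$ is holomorphic outside $S_{c_1}\cup S_{c_2}$.

Each $\Phi^c$ is even and elliptic in every variable. It therefore descends, via $x_j\mapsto\wp(x_j)$, to a meromorphic function on $Y=(\mathbb{P}^1)^k\times\mathcal{P}$. A given point lies in $S_c$ for only countably many $c$, so the images of the complements of the $S_c$ form an open cover of $Y$. The functions $-\Phi^c$ thus define an additive Cousin problem on $Y$. This problem is solvable, since $H^1(Y,\mathcal{O})=0$ by the K\"unneth formula and Cartan's Theorem B.

We obtain an elliptic function $U_{k,s}$, even in each variable, such that $U_{k,s}+\Phi^c$ is holomorphic outside $S_c$ for every $c$. After averaging over the permutations of the variables, it satisfies (a)--(c).

Finally, the solutions of (a)--(c) for $U_{k,s}$ form an affine space. By the induction hypothesis, this space is stable under two commuting involutions. One conjugates the function together with all its arguments. The other is $U(x)\mapsto\tilde U(x+\omega1^k)$; here we use $\tilde V_\nu(x+\omega1^k)=V_\nu(x)$ and $\ell(2\omega)=0$. Averaging over both gives the two remaining properties.
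\end{proof}

We fix such a family. With $T^\nu f(x)=f(x+\eta\nu)$, our operators in $n$ variables are
\begin{equation}\label{H}
H_r=\sum_{\nu\in\{0,\pm1\}^n}V_\nu(x)\,U^r_\nu(x)\,T^\nu\qquad(r=1,\ldots,n).
\end{equation}
Only the $\nu$ with at most $r$ nonzero entries contribute, and $U^r_\nu=1$ when there are exactly $r$ of them.

The choice of the family is immaterial. If $U'$ also satisfies (a)--(c), then induction on $s$ at fixed $k-s$ gives
\[
U'_{k,s}=\sum_{0\le t\le s}\zeta_{k-s,t}\,U_{k,s-t},\qquad\zeta_{k-s,0}=1,
\]
with coefficients that are holomorphic functions of the parameters alone. Indeed, by (b) and (c), subtracting the terms with $t<s$ from $U'_{k,s}$ leaves an elliptic function without poles. Consequently, with $H_0=1$,
\begin{equation}\label{unique}
H'_r=H_r+\sum_{1\le t\le r}\zeta_{n-r,t}\,H_{r-t}.
\end{equation}

The conditions also compute $U_{k,s}$ in finitely many steps. As a function of $x_1$ it has simple poles at the points $\pm\xi$, where $\xi$ runs through the $\omega_r-\frac\eta2$ and the $\pm x_j-\eta$ with $j>1$. The residues $\varrho_\xi$ at $\xi$ are given by (a) and (c), and $U_{k,s}-\sum_\xi\varrho_\xi\wp'(\xi)/(\wp(x_1)-\wp(\xi))$ does not depend on $x_1$. Changing one variable at a time, we get $U_{k,s}(x)-U_{k,s}(y)$ in terms of $U_{k-1,s-1}$ and $U_{k-2,s-2}$.

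For $s=1$ one has, up to an additive constant and for $[g][g-\eta]\neq0$,
\begin{equation}\label{U1}
U_{n,1}(x)=\sum_{1\le r\le4}\frac{\beta_r}{[g][g-\eta]}\prod_{1\le j\le n}\frac{[x_j+\frac\eta2-g]_r[x_j-\frac\eta2+g]_r}{[x_j+\frac\eta2]_r[x_j-\frac\eta2]_r},
\end{equation}
where $\beta_r=2\prod_s[u_{\pi_r(s)}-\frac\eta2]_s[v_{\pi_r(s)}]_s$. To see this, note that the residue of the right-hand side at $x_1=\omega_r-\frac\eta2$ is $\beta_r/[\eta]$ times the product of the factors with $j>1$. By \eqref{quasi} and the duplication formula, $e^{-\ell(2\omega_r)\sigma_n/2}V_{\varepsilon_1}$ has the opposite residue. Hence at $\eta=1$ the operator $H_1$ is, up to an additive constant, the Hamiltonian studied in \cite{DG2}.

\subsection{Commutativity}

\begin{proposition}[Commutativity]\label{comm:prp}
The operators $H_1,\ldots,H_n$ commute.
\end{proposition}

\begin{proof}
Write $[H_r,H_s]=\sum_\nu K_\nu V_\nu T^\nu$, where
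\[
K_\nu(x)=\sum_{\mu+\mu'=\nu}\Gamma_{\mu,\mu'}(x)\bigl(U^r_\mu(x)U^s_{\mu'}(x+\eta\mu)-U^s_\mu(x)U^r_{\mu'}(x+\eta\mu)\bigr).
\]
Each $K_\nu$ is elliptic, with poles only along mirrors. The function $U^r_\mu$ is even and is invariant under $x\mapsto x+\eta\mu$. Hence \eqref{rev} and the interchange $\mu\leftrightarrow\mu'$ give
\begin{equation}\label{odd}
K_\nu(-x-\eta\nu)=-K_\nu(x).
\end{equation}
Suppose that $S=\{\mu\mid K_\mu\ne0\}$ is not empty, and choose $\nu\in S$ of maximal Euclidean norm. We show that $K_\nu$ is regular along every mirror. It is then independent of $x$, so it vanishes by \eqref{odd}, a contradiction.

Fix $c$, and let $H^c_r$ be given by \eqref{H} with $V^c$ in place of $V$. Since $\Gamma$ is unchanged, $X=[H^c_r,H^c_s]$ equals $\sum_\mu K_\mu V^c_\mu T^\mu$. Fix $\gamma$ and $\varpi$. Changing the sign of both if necessary, we may assume that $b=\langle\gamma^\vee,\nu\rangle\ge0$. Let $\mathcal{F}$ be the space of $\mathsf{s}_{\gamma,\varpi}$-invariant functions that are regular along $Z_{\gamma,l,\varpi}$ for all $l\in\mathbb{Z}$.

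We first check that $H^c_r$ preserves $\mathcal{F}$. Its coefficients are elliptic and $W$-covariant, so it commutes with $\mathsf{s}_{\gamma,\varpi}$. For $f\in\mathcal{F}$, the function $H^c_rf$ is clearly regular along the mirrors with $|l|>1$, and the parity rule covers $l=0$. On $Z_{\gamma,1,\varpi}$ the reflection sends $x+\eta\mu$ to $x+\eta(\mu+\gamma)$ whenever $\langle\gamma,\mu\rangle=0$. Thus $T^\mu f=T^{\mu+\gamma}f$ there, and Lemma \ref{pair:lem} gives regularity for $l=1$. The case $l=-1$ follows by reflection. In particular $X\mathcal{F}\subset\mathcal{F}$.

Next we isolate the coefficient of $T^\nu$ in $X$. For each $\mu\in S\setminus\{\nu\}$ choose a polynomial $q_\mu\in\mathcal{F}$ as follows. If $\mu-\nu$ is not parallel to $\gamma$, take a linear form that vanishes on $\gamma$ but not on $\mu-\nu$. Otherwise take $q_\mu(y)=(\langle\gamma^\vee,y\rangle-\varpi)^2$. The product
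\[
\Pi(x,y)=\prod_{\mu\in S\setminus\{\nu\}}\bigl(q_\mu(y)-q_\mu(x+\eta\mu)\bigr)
\]
expands as $\sum_ia_i(x,\eta)f_i(y)$, with polynomials $a_i$ and with $f_i\in\mathcal{F}$. Therefore
\[
\sum_ia_i\,Xf_i=K_\nu V^c_\nu\,\Pi(x,x+\eta\nu)
\]
is regular along $Z=Z_{\gamma,l,\varpi}$ for every $l$.

At $y=x+\eta\nu$, a factor of $\Pi$ of the first kind is a nonzero multiple of $\eta$. A factor of the second kind equals
\[
\eta(b-b')\bigl(2t+(b+b'-2l)\eta\bigr),
\]
where $b'=\langle\gamma^\vee,\mu\rangle\ne b$ and $t=\langle\gamma^\vee,x\rangle+l\eta-\varpi$. It vanishes along $Z$ only if $b+b'=2l$, and then to first order. This happens for at most one $\mu$. Maximality of the norm gives $|b'|\le b$, so it can happen only when $0\le l<b$.

Thus $K_\nu V^c_\nu$ has at most a simple pole along $Z$ if $0\le l<b$, and is regular along $Z$ otherwise. By Lemma \ref{V:lem}(ii), $K_\nu$ is regular along $Z$ in both cases.
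\end{proof}

\subsection{Finite-dimensional reduction}\label{red:sec}
Conditions (a)--(c) are unchanged when $x$, $\omega$ and the ten parameters are multiplied by a common positive number. We may therefore choose the $U_{k,s}$ for one value of $\omega$ and define them for the others by rescaling. They then depend meromorphically on $\omega$ as well.

We now put $\eta=1$, fix integers $n,M\ge1$, and take real couplings in the convex domain $\mathcal{D}$ of \cite{DG2}:
\begin{subequations}
\begin{equation}\label{dom}
\boxed{g>0,\quad u_r>0,\ |v_r|<u_r+\tfrac12\ \ (r=1,2),\quad u_r,v_r\in\mathbb{R}\ \ (r=3,4).}
\end{equation}
The real period is fixed by the truncation condition
\begin{equation}\label{trunc}
\boxed{\omega=\pi/\alpha=u_1+u_2+(n-1)g+M.}
\end{equation}
\end{subequations}
The lattice is $\rho+\Lambda$, where $\rho_j=u_1+(n-j)g$ and
\[
\Lambda=\{\lambda\in\mathbb{Z}^n\mid M\ge\lambda_1\ge\cdots\ge\lambda_n\ge0\}.
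\]
It has $\binom{n+M}{n}$ points, all in the alcove $\omega>x_1>\cdots>x_n>0$. We write $M^n=(M,\ldots,M)$ and $\lambda^*=(M-\lambda_n,\ldots,M-\lambda_1)$. For $\nu=\pm\varepsilon_j$, the next lemma is in \cite{DG2}.

\begin{lemma}[Positivity]\label{pos:lem}
If $\lambda$ and $\lambda+\nu$ belong to $\Lambda$, then every factor of $V_\nu(\rho+\lambda)$ in \eqref{V} is finite and positive.
\end{lemma}

\begin{proof}
The factors are of the form $\phi_\gamma(y)$ or $\phi_\gamma(-y-1)$, where $\gamma\in R^+$ and both $y$ and $y+1$ lie between $\langle\gamma,\rho+\lambda\rangle$ and $\langle\gamma,\rho+\lambda+\nu\rangle$. Recall that $[z]_1>0$ on $(0,2\omega)$, that $[z]_2>0$ on $(-\omega,\omega)$, and that $[z]_3,[z]_4>0$ on $\mathbb{R}$.

For a long root we have $g\le y<y+1\le2\omega-g$. So $G(y)=[y+g]/[y]$ and $G(-y-1)=[y+1-g]/[y+1]$ are positive.

For a short root, $z=y+1$ satisfies $u_1+1\le z\le\omega-u_2$, and
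\[
A(-z)=\prod_r\frac{[z-u_r]_r[z-\frac12-v_r]_r}{[z]_r[z-\frac12]_r}.
\]
Since $z-1-u_r<z-\frac12-v_r<z+u_r$ for $r=1,2$, the arguments with $r=1$ lie in $(0,2\omega)$ and those with $r=2$ lie in $(-\omega,\omega)$. Hence $A(-z)>0$. The same argument for the permuted couplings gives $A(y)=\tilde A(-(\omega-y))>0$.
\end{proof}

In particular, the following products of theta functions are positive for $\lambda\in\Lambda$:
\begin{equation}\label{weights}
C_\lambda=V_\lambda(\rho),\qquad\Delta_\lambda=\frac{V_\lambda(\rho)}{V_{-\lambda}(\rho+\lambda)}.
\end{equation}

Call a point of $\mathcal{D}$ \emph{generic} if $\langle\gamma^\vee,\rho\rangle\notin\mathbb{Z}+2\omega\mathbb{Z}$ for all $\gamma\in R$. Such points are dense. At a generic point no mirror meets $\rho+\mathbb{Z}^n$, and we define real matrices indexed by $\Lambda$ by
\begin{equation}\label{matrix}
\mathbf{H}_r(\lambda,\mu)=
\begin{cases}
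(V_{\mu-\lambda}U^r_{\mu-\lambda})(\rho+\lambda)&\text{if }\mu-\lambda\in\{0,\pm1\}^n,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
At other points, for instance when $g=1$ or $u_1=\frac12$, the lattice may meet the poles of the coefficients. These singularities are removable.

\begin{proposition}[Truncation]\label{trunc:prp}
The matrices $\mathbf{H}_1,\ldots,\mathbf{H}_n$ extend real-analytically to all of $\mathcal{D}$. They commute, and for $\lambda,\mu\in\Lambda$
\begin{equation}\label{sym}
\Delta_\lambda\mathbf{H}_r(\lambda,\mu)=\Delta_\mu\mathbf{H}_r(\mu,\lambda),\qquad
\tilde{\mathbf{H}}_r(\lambda,\mu)=\mathbf{H}_r(\lambda^*,\mu^*).
\end{equation}
\end{proposition}

\begin{proof}
Consider first a generic point. If $\lambda\in\Lambda$ and $\mu=\lambda+\nu\notin\Lambda$, then $V_\nu(\rho+\lambda)=0$. Indeed, this product contains the factor $A(-u_1)=0$ if $\mu_n<0$, the factor $A(\omega-u_2)=0$ if $\mu_1>M$, and the factor $G(-g)=0$ if $\mu_j<\mu_{j+1}$. Hence
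\begin{equation}\label{restrict}
(H_rf)(\rho+\lambda)=\sum_{\mu\in\Lambda}\mathbf{H}_r(\lambda,\mu)f(\rho+\mu)\qquad(\lambda\in\Lambda),
\end{equation}
and the matrices commute by Proposition \ref{comm:prp}.

For $\lambda$ and $\mu=\lambda+\nu$ in $\Lambda$, the identity $\Gamma_{\lambda,\nu}(\rho)=\Gamma_{-\nu,-\lambda}(\rho+\mu)$ from \eqref{rev} says that $\Delta_\lambda V_\nu(\rho+\lambda)=\Delta_\mu V_{-\nu}(\rho+\mu)$. Together with $U^r_\nu(\rho+\lambda)=U^r_{-\nu}(\rho+\mu)$, this gives the first relation in \eqref{sym}. The coefficients of $\tilde H_r$ at $x$ are those of $H_r$ at $x-\omega1^n$. The element $x\mapsto(-x_n,\ldots,-x_1)$ of $W$ sends $\tilde\rho+\lambda-\omega1^n$ to $\rho+\lambda^*$, by \eqref{trunc}. This gives the second relation.

It remains to extend the matrices, since all these identities then persist by continuity. Let $f$ be a symmetric polynomial in $\cos\alpha x_1,\ldots,\cos\alpha x_n$. If $\varpi$ is real, then $f$ is $\mathsf{s}_{\gamma,\varpi}$-invariant and $\ell(\varpi)=0$. In that case $H_r$ commutes with $\mathsf{s}_{\gamma,\varpi}$, and the proof of Lemma \ref{pair:lem} works with $F$ replaced by $1$. As in the proof of Proposition \ref{comm:prp}, it follows that $H_rf$ is regular along all mirrors with real $\varpi$. The other mirrors contain no real points. Thus $H_rf$ is analytic at all real points, jointly in $x$, the couplings and $\omega$.

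Now fix any point of $\mathcal{D}$. Such polynomials separate the points of the alcove, so there are $f_\kappa$, $\kappa\in\Lambda$, for which the matrix $[f_\kappa(\rho+\mu)]_{\mu,\kappa}$ is invertible at and near this point. By \eqref{restrict}, at nearby generic points
\[
\mathbf{H}_r=[(H_rf_\kappa)(\rho+\lambda)]_{\lambda,\kappa}\,\bigl([f_\kappa(\rho+\mu)]_{\mu,\kappa}\bigr)^{-1}.
\]
The right-hand side is the required analytic extension.
\end{proof}

By continuity, \eqref{restrict} holds on all of $\mathcal{D}$ for symmetric polynomials in the $\cos\alpha x_j$. For the same reason, $\mathbf{H}_r(\lambda,\mu)$ always vanishes unless $\mu-\lambda\in\{0,\pm1\}^n$ has at most $r$ nonzero entries, and it equals $V_{\mu-\lambda}(\rho+\lambda)>0$ when there are exactly $r$. The problem to be solved is
\begin{equation}\label{evp}
\mathbf{H}_r\mathbf{f}=E_r\mathbf{f}\qquad(r=1,\ldots,n),\qquad\mathbf{f}=(f_\lambda)_{\lambda\in\Lambda}.
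\end{equation}
We write $\mathbb{E}$ for the joint spectrum, that is, the set of $E=(E_1,\ldots,E_n)\in\mathbb{C}^n$ for which \eqref{evp} has a nonzero solution.

\section{Multivariate elliptic Racah polynomials}\label{sec3}

Throughout this section the couplings form an arbitrary point of $\mathcal{D}$.

\subsection{Diagonalization}
For $\lambda,\kappa\in\Lambda$ put
\[
\psi_r(\lambda,\kappa)=C_\lambda\,\mathbf{H}_r(\lambda,\kappa)/C_\kappa.
\]
If $\kappa-\lambda\in\{0,\pm1\}^n$ has exactly $r$ nonzero entries, then
\begin{equation}\label{psi}
\psi_r(\lambda,\kappa)=\Gamma_{\lambda,\kappa-\lambda}(\rho)>0.
\end{equation}
In particular $\psi_r(\lambda,\lambda+1^r)=1$: both $\lambda$ and $1^r$ pair nonnegatively with $R^+$, so no factor \eqref{edge} occurs.

Order $\mathbb{Z}^n$ first by $|\mu|=\mu_1+\cdots+\mu_n$ and then lexicographically, and denote this order by $\prec$. It is compatible with addition, and $\psi_r(\lambda,\kappa)\ne0$ implies $\kappa\preceq\lambda+1^r$.

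Let $P_0=1$. For a partition $\mu\neq0$ with $r\le n$ nonzero parts and $\mu_1\le M+1$, put $\lambda=\mu-1^r\in\Lambda$ and define recursively
\begin{equation}\label{rec}
P_\mu(E)=E_rP_\lambda(E)-\sum_{\kappa\in\Lambda\setminus\{\mu\}}\psi_r(\lambda,\kappa)P_\kappa(E).
\end{equation}
We call the $P_\mu\in\mathbb{R}[E_1,\ldots,E_n]$ the (monic) \emph{multivariate elliptic Racah polynomials}. By induction, $P_\mu$ is the monomial $\prod_rE_r^{\mu_r-\mu_{r+1}}$, with $\mu_{n+1}=0$, plus a combination of the monomials attached in the same way to partitions $\kappa\prec\mu$. From now on degrees are weighted by $\deg E_r=r$, so that $\deg P_\mu=|\mu|$.

\begin{proposition}[Eigenvectors]\label{evec:prp}
The joint spectrum $\mathbb{E}$ consists of $\binom{n+M}{n}$ distinct points of $\mathbb{R}^n$. For $E\in\mathbb{E}$, the solutions of \eqref{evp} are the multiples of the vector $\mathbf{f}(E)$ with components
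\[
f_\lambda(E)=P_\lambda(E)/C_\lambda\qquad(\lambda\in\Lambda).
\]
Moreover, $P_\mu$ vanishes on $\mathbb{E}$ if $\mu_1=M+1$.
\end{proposition}

\begin{proof}
In terms of $y_\lambda=C_\lambda f_\lambda$, the system \eqref{evp} reads $E_ry_\lambda=\sum_{\kappa\in\Lambda}\psi_r(\lambda,\kappa)y_\kappa$. Comparing with \eqref{rec} and using induction along $\prec$, we get $y_\mu=f_0P_\mu(E)$ for all $\mu\in\Lambda$. So a nonzero solution has $f_0\ne0$, and the joint eigenspaces are one-dimensional. If $\mu_1=M+1$, the sum in \eqref{rec} runs over all of $\Lambda$, and the same equations give $P_\mu(E)=0$.

By Proposition \ref{trunc:prp}, the matrices commute and are self-adjoint for the positive weights $\Delta_\lambda$. They therefore have an orthogonal basis of joint eigenvectors with real eigenvalues. This gives the number of points of $\mathbb{E}$.
\end{proof}

The equations of the spectrum come from the hooks that just fail to fit in the rectangle. Let
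\begin{equation}\label{Q}
Q_r=P_{(M+1,1^{r-1})}\quad(r=1,\ldots,n),\qquad
J=\det\Bigl[\frac{\partial Q_r}{\partial E_s}\Bigr]_{1\le r,s\le n}.
\end{equation}
Write $\bar Q_r$ for the homogeneous component of $Q_r$ of top degree $M+r$, and put
\begin{equation}\label{Psi}
\psi_{r,s}=\frac{[s]\,[(r+1)g+s-1]}{[g+s-1]\,[rg+s]},\qquad
\Psi=\prod_{\substack{1\le r<n\\1\le s\le M}}\psi_{r,s}.
\end{equation}

\begin{lemma}[Hooks]\label{hook:lem}
One has $\Psi>0$, and the only common zero of $\bar Q_1,\ldots,\bar Q_n$ in $\mathbb{C}^n$ is the origin. Moreover, $\bar Q_r=\sum_sL_{r,s}E_s$ for a polynomial matrix $L$ with $\det L=\Psi E_n^M$.
\end{lemma}

\begin{proof}
Let $Y_{s,r}$ be the component of top degree of $P_{(s,1^{r-1})}$. Then $Y_{1,r}=E_r$ and $Y_{M+1,r}=\bar Q_r$. For $1\le s\le M$, apply \eqref{rec} to $\mu=(s+1,1^{r-1})$, so that $\lambda=s\varepsilon_1$. If $r<n$, the only term in the sum with $|\kappa|=|\mu|$ is $\kappa=(s,1^r)$. If $r=n$ there is no such term.

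By \eqref{psi}, the coefficient of this term is positive and is a product of factors \eqref{edge}. The edges traversed twice belong to the roots $\varepsilon_1-\varepsilon_j$ with $2\le j\le r+1$, at $y=(j-1)g+s-1$. The coefficient is therefore
\[
\prod_{j=2}^{r+1}\frac{[jg+s-1]}{[(j-1)g+s-1]}\,\frac{[(j-2)g+s]}{[(j-1)g+s]}=\psi_{r,s}.
\]
Thus $\Psi>0$ and
\begin{equation}\label{Y}
Y_{s+1,r}=E_rY_{s,1}-\psi_{r,s}Y_{s,r+1},
\end{equation}
where the last term is omitted for $r=n$. In vector form $Y_{s+1}=L_sY_s$, with
\[
L_s=\begin{bmatrix}
E_1&-\psi_{1,s}&&\\
\vdots&&\ddots&\\
E_{n-1}&&&-\psi_{n-1,s}\\
E_n&0&\cdots&0
\end{bmatrix},
\qquad\det L_s=E_n\prod_{1\le r<n}\psi_{r,s}.
\]
So we may take $L=L_M\cdots L_1$.

Finally, let $E\ne0$, and let $t$ be the largest index with $E_t\ne0$. By \eqref{Y} and induction on $s$, we have $Y_{s,r}(E)=0$ for $r>t$. The first $t$ components of $Y_s(E)$ are then transformed by the upper left $t\times t$ block of $L_s$, whose determinant is $E_t\prod_{r<t}\psi_{r,s}\ne0$. Since $Y_1(E)=E\neq0$, it follows that $Y_{M+1}(E)\ne0$.
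\end{proof}

\begin{proposition}[Joint Spectrum]\label{spec:prp}
The set $\mathbb{E}$ is the set of all common complex zeros of $Q_1,\ldots,Q_n$, and $J$ does not vanish on it.
\end{proposition}

\begin{proof}
By Lemma \ref{hook:lem}, the $\bar Q_r$ form a homogeneous system of parameters of $\mathbb{C}[E]$, and hence a regular sequence. The quotient $\mathbb{C}[E]/(\bar Q_1,\ldots,\bar Q_n)$ thus has Hilbert series $\prod_{r=1}^n(1-t^{M+r})/(1-t^r)$ and dimension $\binom{n+M}{n}$. By induction on the degree, a homogeneous basis of this quotient spans $\mathbb{C}[E]/(Q_1,\ldots,Q_n)$. So the $Q_r$ have at most $\binom{n+M}{n}$ common zeros, counted with multiplicity. Proposition \ref{evec:prp} supplies that many distinct ones. Hence there are no others, and each has multiplicity one, which means that $J\neq0$ there.
\end{proof}

\subsection{Orthogonality relation}
The next lemma takes over the role played by the Christoffel--Darboux formula in one variable. It is an instance of the weighted Euler--Jacobi formula (cf.\ \cite{CDS}), with the constant supplied by Lemma \ref{hook:lem}.

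We use three standard properties of the local residue of a form $P\,dE/(Q_1\cdots Q_n)$ at an isolated common zero of the denominators \cite[Chapter 5.1]{GH}. At a simple zero, the residue is $P$ divided by the Jacobian. Under a small holomorphic deformation of $P$ and the $Q_r$, the sum of the residues at the nearby zeros varies continuously. Finally, if $Q=LE$ has an isolated zero at the origin, then the transformation law gives the residue $1$ there for $P=\det L$.

\begin{lemma}[Euler--Jacobi Formula]\label{EJ:lem}
For $\lambda\in\Lambda$,
\[
\sum_{E\in\mathbb{E}}\frac{P_\lambda(E)}{J(E)}=
\begin{cases}\Psi^{-1}&\text{if }\lambda=M^n,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Write $t\cdot E=(tE_1,t^2E_2,\ldots,t^nE_n)$, and put
\[
Q^t_r(E)=t^{M+r}Q_r(t^{-1}\cdot E),\qquad P^t(E)=t^{nM}P_\lambda(t^{-1}\cdot E).
\]
These are polynomials in $t$ and $E$, and $Q^0_r=\bar Q_r$. If $\lambda\ne M^n$, then $|\lambda|<nM$ and $P^0=0$. If $\lambda=M^n$, then $P^0=E_n^M$, because for $r=n$ all terms of the sum in \eqref{rec} have lower degree.

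For $t\ne0$, the common zeros of the $Q^t_r$ are the points $t\cdot E$ with $E\in\mathbb{E}$. The Jacobian at such a point is $t^{nM}J(E)$, and $P^t(t\cdot E)=t^{nM}P_\lambda(E)$. So the sum in the lemma equals the sum of all residues of $P^t\,dE/(Q^t_1\cdots Q^t_n)$. As $t\to0$, all these zeros tend to the origin, which is an isolated zero of $\bar Q$. Hence the sum equals the residue of $P^0\,dE/(\bar Q_1\cdots\bar Q_n)$ at the origin. Since $E_n^M=\Psi^{-1}\det L$ by Lemma \ref{hook:lem}, the result follows.
\end{proof}

\begin{proposition}[Orthogonality Relation]\label{or:prp}
For $E,E'\in\mathbb{E}$,
\begin{equation}\label{norm}
\sum_{\lambda\in\Lambda}f_\lambda(E)f_\lambda(E')\Delta_\lambda=\delta_{E,E'}\,\frac{P_{M^n}(E)\,J(E)}{\Psi\,C_{M^n}\tilde C_{M^n}}.
\end{equation}
In particular, $P_{M^n}(E)$ is nonzero and has the same sign as $J(E)$.
\end{proposition}

\begin{proof}
For $E\ne E'$ the sum vanishes by self-adjointness. Let $N(E)>0$ be its value for $E=E'$. The square matrix $[f_\lambda(E)]$ is then invertible, and
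\[
\sum_{E\in\mathbb{E}}\frac{f_\lambda(E)f_\mu(E)}{N(E)}=\frac{\delta_{\lambda,\mu}}{\Delta_\lambda}.
\]
The symmetry used in the proof of \eqref{sym} gives $\tilde C_{M^n}=V_{-M^n}(\rho+M^n)$, so $\Delta_{M^n}=C_{M^n}/\tilde C_{M^n}$. Taking $\mu=M^n$, we find
\[
\sum_{E\in\mathbb{E}}P_\lambda(E)\,\frac{P_{M^n}(E)}{N(E)}=\delta_{\lambda,M^n}\,C_{M^n}\tilde C_{M^n}\qquad(\lambda\in\Lambda).
\]
This is an invertible linear system for the numbers $P_{M^n}(E)/N(E)$. By Lemma \ref{EJ:lem}, the numbers $\Psi C_{M^n}\tilde C_{M^n}/J(E)$ solve the same system. The two solutions agree, which is \eqref{norm}.
\end{proof}

\subsection{The joint eigenfunctions}
We can now state the complete solution of \eqref{evp}. For $E\in\mathbb{E}$ and $\lambda\in\Lambda$, define
\begin{equation}\label{h}
h_\lambda(E)=\left|\frac{C_{M^n}}{P_{M^n}(E)}\right|^{1/2}\frac{P_\lambda(E)}{C_\lambda},
\qquad\hat\Delta_\lambda=\Psi\,\tilde C_{M^n}\Delta_\lambda.
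\end{equation}
The weights $\hat\Delta_\lambda$ are explicit positive products of theta functions, by \eqref{weights} and \eqref{Psi}.

\begin{theorem}[Finite Discrete Heun Function for $n$ Particles]\label{main:thm}
Let $n,M\ge1$ and $0<p<1$. The following statements hold for all couplings satisfying \eqref{dom}, with $\alpha$ given by \eqref{trunc}.

\emph{(i)} The system \eqref{evp} has a nonzero solution if and only if
\[
P_{(M+1)}(E)=P_{(M+1,1)}(E)=\cdots=P_{(M+1,1^{n-1})}(E)=0.
\]
These $n$ equations have exactly $\binom{n+M}{n}$ solutions in $\mathbb{C}^n$. All of them are real, and the Jacobian $J$ of the equations is nonzero at each of them.

\emph{(ii)} For each such $E$, the solutions of \eqref{evp} are the multiples of the vector $(h_\lambda(E))_{\lambda\in\Lambda}$ in \eqref{h}.

\emph{(iii)} The interchange $(u_1,v_1)\leftrightarrow(u_2,v_2)$, $(u_3,v_3)\leftrightarrow(u_4,v_4)$ preserves the joint spectrum $\mathbb{E}$, and
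\[
\tilde h_\lambda(E)=\operatorname{sign}\bigl(J(E)\bigr)\,h_{\lambda^*}(E)\qquad(\lambda\in\Lambda,\ E\in\mathbb{E}).
\]

\emph{(iv)} For $E,E'\in\mathbb{E}$ and $\lambda,\mu\in\Lambda$,
\[
\sum_{\kappa\in\Lambda}h_\kappa(E)h_\kappa(E')\hat\Delta_\kappa=\delta_{E,E'}\,|J(E)|,
\qquad
\sum_{E\in\mathbb{E}}\frac{h_\lambda(E)h_\mu(E)}{|J(E)|}=\frac{\delta_{\lambda,\mu}}{\hat\Delta_\lambda}.
\]
\end{theorem}

\begin{proof}
Parts (i) and (ii) follow from Propositions \ref{evec:prp} and \ref{spec:prp}. The first relation in (iv) is \eqref{norm} in the normalization \eqref{h}. The second follows from it because the matrix $[h_\lambda(E)]$ is square.

For (iii), the second relation in \eqref{sym} shows that $\lambda\mapsto f_{\lambda^*}(E)$ is a joint eigenvector of the $\tilde{\mathbf{H}}_r$ with eigenvalue $E$. So the spectrum is preserved, and $\tilde f_\lambda=f_{\lambda^*}/f_{M^n}$ at $E$, since the eigenspace is one-dimensional and $\tilde f_0=1$. In particular $\tilde f_{M^n}=1/f_{M^n}$. As $h_\lambda=|f_{M^n}|^{-1/2}f_\lambda$, we obtain
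\[
\tilde h_\lambda=|f_{M^n}|^{1/2}f_{\lambda^*}/f_{M^n}=\operatorname{sign}(f_{M^n})\,h_{\lambda^*}.
\]
By Proposition \ref{or:prp}, this sign is that of $J(E)$.
\end{proof}

\section{Degenerations}\label{sec4}

\subsection{One particle}\label{one:sec}
Let $n=1$. By \eqref{U1}, the matrix $\mathbf{H}_1$ is the finite discrete Heun matrix of \cite{DG1} up to an additive constant, with $-g$ in the role of the virtual parameter. Its off-diagonal entries are $a_k=A(-u_1-k)$ and $\tilde a_{M-k}=A(u_1+k)$. The recurrence \eqref{rec} has three terms, and after the corresponding shift of the variable $P_k$ is the elliptic Racah polynomial $p_k$. Furthermore $\Psi=1$ and
\[
C_k=\prod_{0\le j<k}\tilde a_{M-j},\qquad
\hat\Delta_k=\prod_{1\le j\le k}\tilde a_{M+1-j}\prod_{k<j\le M}a_j.
\]
If $t_0>\cdots>t_M$ are the roots of $Q_1=p_{M+1}$, then
\[
J(t_j)=(-1)^j\prod_{l\ne j}|t_j-t_l|.
\]
The four parts of Theorem \ref{main:thm} thus reduce to the four parts of the main theorem of \cite{DG1}.

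\subsection{The coupling $g=1$ and the labelling of the spectrum}
At $g=1$, condition \eqref{trunc} is the one-particle truncation condition at level $M+n-1$. Let $t_0>\cdots>t_{M+n-1}$ be the corresponding one-particle eigenvalues and $h^{(1)}_k(t_j)$ the normalized eigenvectors. Put $\delta(x)=\prod_{i<j}[x_i+x_j][x_i-x_j]$, which is positive on the alcove, and
\begin{equation}\label{slater}
D_\kappa(\lambda)=\frac{\det\bigl[h^{(1)}_{\lambda_j+n-j}(t_{\kappa_i+n-i})\bigr]_{1\le i,j\le n}}{\delta(\rho+\lambda)}\qquad(\kappa,\lambda\in\Lambda).
\end{equation}
Determinants of this kind were shown to diagonalize the Hamiltonian in \cite[Section 5.2]{DG2}. They in fact diagonalize all the $\mathbf{H}_r$. Since the joint spectrum never degenerates, their labels extend to the whole coupling domain.

\begin{proposition}[Labelling and Signs]\label{label:prp}
The joint spectrum is given by real-analytic maps $E^{(\kappa)}:\mathcal{D}\to\mathbb{R}^n$, $\kappa\in\Lambda$, whose values are pairwise distinct at every point. They can be labelled so that $\mathbf{f}(E^{(\kappa)})$ is proportional to $D_\kappa$ at $g=1$. With this labelling, the sign in Theorem \ref{main:thm}\emph{(iii)} is
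\[
\operatorname{sign}J(E^{(\kappa)})=(-1)^{|\kappa|}
\]
throughout $\mathcal{D}$.
\end{proposition}

\begin{proof}
We first return to $\mathcal{P}$ and restrict to the hyperplane $g=\eta$. The mirrors remain distinct there, so the restrictions of the $U_{k,s}$ still satisfy (a)--(c). The factors $G$ in \eqref{V} telescope, which gives
\[
V_\nu(x)=\frac{\delta(x+\eta\nu)}{\delta(x)}\prod_{j:\,\nu_j\ne0}A(\nu_jx_j)\qquad(\nu\in\{0,\pm1\}^k).
\]
Let $B=U_{1,1}$, and let $e_s$ denote the elementary symmetric polynomials. We claim that $U'_{k,s}=e_s(B(x_1),\ldots,B(x_k))$ also satisfies (a)--(c) on this hyperplane. Conditions (a) and (b) are clear. For $d=2$, neither term in (c) has a pole along the mirror. For $d=1$, equation \eqref{quasi} shows that on the mirror $2x_1+\eta=\varpi$
\[
\frac{\delta(x+\eta\varepsilon_1)}{\delta(x)}=e^{\ell(\varpi)(k-1)\eta}=e^{\ell(\varpi)(\sigma_k-\sigma_1)/2}.
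\]
So (c) reduces to the same condition for $B$, and the claim follows.

By the argument leading to \eqref{unique}, each $H_r$ is then a linear combination of the operators $\delta^{-1}\circ e_s(\mathrm{H}_{x_1},\ldots,\mathrm{H}_{x_n})\circ\delta$ with $0\le s\le r$. Here $\mathrm{H}_{x_j}$ is the one-particle operator acting in $x_j$.

Now put $g=\eta=1$ and suppose that $2u_1\notin\mathbb{Z}+2\omega\mathbb{Z}$. The coefficients of these operators are then regular on $\rho+\Lambda$. Apply \eqref{restrict} to symmetric polynomials $f$ in the $\cos\alpha x_j$, noting that $\delta f$ is antisymmetric and that $\rho_j+\lambda_j=u_1+\lambda_j+n-j$. It follows that, after conjugation by $\delta$, the matrix $\mathbf{H}_r$ is a symmetric polynomial in $n$ copies of the one-particle matrix, acting on antisymmetric tensors. Hence the $D_\kappa$ form a basis of joint eigenvectors. By continuity this remains true on the whole slice $g=1$ of $\mathcal{D}$, which is connected.

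The coefficients of the $Q_r$ are real-analytic on $\mathcal{D}$. By Theorem \ref{main:thm}(i) and the implicit function theorem, the joint spectra form a real-analytic covering of $\mathcal{D}$ with $\binom{n+M}{n}$ sheets. This covering is trivial because $\mathcal{D}$ is convex, and we label its sheets at $g=1$ by means of the $D_\kappa$.

The sign of $J$ is constant on each sheet. By Proposition \ref{or:prp} it is the sign of $f_{M^n}$, which at $g=1$ equals $D_\kappa(M^n)/D_\kappa(0)$. Put $k_i=\kappa_i+n-i$. The function $h^{(1)}_k/h^{(1)}_0$ is a polynomial of degree $k$ with positive leading coefficient, and $h^{(1)}_0>0$. So $D_\kappa(0)$ is a positive multiple of $\prod_{i<j}(t_{k_i}-t_{k_j})$. By Section \ref{one:sec},
\[
h^{(1)}_{M+n-j}(t_k)=(-1)^k\,\tilde h^{(1)}_{j-1}(t_k),
\]
so $D_\kappa(M^n)$ is a positive multiple of $(-1)^{k_1+\cdots+k_n}\prod_{i<j}(t_{k_j}-t_{k_i})$. Since $k_1+\cdots+k_n=|\kappa|+\binom n2$, the quotient has sign $(-1)^{|\kappa|}$.
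\end{proof}

\end{document}
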